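\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Per}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Closed orbits of transversely holomorphic Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Weinstein conjecture for normal contact manifolds, that is, for Sasakian manifolds of arbitrary signature. In indefinite signature the Reeb flow need not preserve a Riemannian metric, and it can be Anosov. More generally, we consider a closed normal almost contact manifold $M$ of dimension $2n+1\geq3$ with
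\[
\int_M\eta\wedge(d\eta)^n\neq0 .
\]
We show that its Reeb flow has at least two closed orbits, and at least $n+1$ if all closed orbits are nondegenerate.

We further show that, in dimension $4k+1$, an odd Kervaire semicharacteristic forces a closed orbit without any condition on $d\eta$. This proves the Seifert conjecture for normal almost contact structures on $\mathbb S^{4k+1}$. Both results come from an exact trace formula for the elliptic complexes of a transverse holomorphic structure.
\end{abstract}

\maketitle

\section{Introduction}

A nowhere vanishing vector field on an odd-dimensional sphere need not have a closed orbit \cite{Kup,Wil}, contrary to the Seifert conjecture. One therefore asks which geometric structures transverse to a flow force a closed orbit. For contact structures the expected answer is the Weinstein conjecture \cite{Wei}: every Reeb flow on a closed manifold has a closed orbit. It is a theorem in dimension three \cite{Tau} and is open in higher dimensions. For transverse holomorphic structures the picture is similar. The classification of Brunella and Ghys \cite{Bru,Ghy} gives a closed orbit on $\mathbb S^3$, and no such classification is available in higher dimensions.

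The two settings meet in the normal almost contact structures of Sasaki--Hatakeyama \cite{SH}. These are the CR structures of hypersurface type equipped with a transverse CR vector field. When the Levi form is definite, the flow is isometric, and closed orbits are found by means of a torus action \cite{Ban,Ruk}. When the Levi form is indefinite or degenerate, there is in general no such action.

In this paper we prove the Weinstein conjecture for normal contact structures of every signature and dimension, together with lower bounds for the number of closed orbits. We also prove the Seifert conjecture for normal almost contact structures on spheres of dimension $4k+1$.

\subsection{The main results}
\quad\par
Let $M$ be a closed connected oriented manifold. A \emph{transverse holomorphic structure} on $M$ is an involutive subbundle $A\subset T_\C M$ with $A+\overline A=T_\C M$. A \emph{normal flow} is a triple $(\xi,A,\eta)$, where $\xi$ is a real vector field, $A$ is a transverse holomorphic structure, $\eta$ is a real $1$-form, and
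\[
A\cap\overline A=\C\xi,\qquad \eta(\xi)=1,\qquad d\eta|_{\Lambda^2A}=0 .
\]
This is the same as a normal almost contact structure; see Subsection~\ref{sub:normal}. If $\eta$ is a contact form, then $\xi$ is its Reeb vector field.

Closed orbits are counted geometrically. A closed orbit is called \emph{nondegenerate} if no eigenvalue of its linearized return map is a root of unity. Two closed orbits are \emph{incommensurable} if the ratio of their periods is irrational. Our first main result is the following.

\begin{theorem}[$=$ Theorem \ref{thm:weinstein}]\label{intro:weinstein}
Let $(\xi,A,\eta)$ be a normal flow on a closed manifold $M$ of dimension $2n+1\geq3$, and assume that $\int_M\eta\wedge(d\eta)^n\neq0$.
\begin{enumerate}
\item \textbf{Existence.} The flow has infinitely many closed orbits, or it has two incommensurable closed orbits.
\item \textbf{Multiplicity.} If all closed orbits are nondegenerate, then the flow has infinitely many closed orbits, or it has $n+1$ pairwise incommensurable closed orbits.
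\end{enumerate}
\end{theorem}

The hypothesis holds whenever $\eta$ is a contact form. The number $n+1$ is attained by irrational ellipsoids.

Our second result makes no assumption on $d\eta$, and it allows the leaves of $A\cap\overline A$ to have any dimension. Let $\xi$ be a real section of $A$. A \emph{time form} for $(A,\xi)$ is a section $\theta$ of $A^*$ which is closed for the differential of $A$ and satisfies $\theta(\xi)=1$. For a normal flow, $\eta|_A$ is a time form. Recall that the Kervaire semicharacteristic of $M$ is $\kappa(M)=\sum_j b_{2j}(M)\bmod 2$.

\begin{theorem}[$=$ Theorem \ref{thm:seifert}]\label{intro:seifert}
Let $M$ be a closed oriented manifold of dimension $4k+1$ with $\kappa(M)=1$. Let $A$ be a transverse holomorphic structure on $M$, and let $\xi$ be a real section of $A$ which admits a time form. Then $\xi$ has a closed orbit. In particular, every normal flow on a rational homology sphere of dimension $4k+1$ has a closed orbit.
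\end{theorem}

Both theorems are deduced from Theorem~\ref{thm:trace}. It attaches to $(A,\xi,\theta)$ meromorphic functions on $\C$ with integer residues. On a right and on a left half-plane, these functions are Laplace transforms of distributions supported on the set of periods of $\xi$.

\subsection{Relation to the conjectures of Weinstein and Seifert}
\quad\par
The closest earlier results concern isometric flows. Banyaga \cite{Ban} and Rukimbira \cite{Ruk} treat $K$-contact manifolds, where there are at least $n+1$ closed orbits. For an isometric flow, Theorem~\ref{intro:seifert} follows from Atiyah's theorem \cite{Ati70} that two pointwise independent vector fields force $\kappa(M)=0$. These arguments use that the closure of the flow is a compact torus, which fails for general normal flows; see Subsection~\ref{sub:anosov}. When $A=T_\C M$, Theorem~\ref{intro:seifert} concerns flows with a cross-section, and it follows from the Lefschetz formula as in Fuller \cite{Ful}. The theorem of Douady--Ito \cite{Ito} gives closed orbits on round spheres transverse to a holomorphic vector field on the ball. In our setting, $M$ is not assumed to bound a complex manifold.

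In dimension three, every Reeb flow has two closed orbits \cite{CGH}. In higher dimensions, the known cases of the Weinstein conjecture, such as \cite{AH,Vit}, typically rest on an assumption on the contact structure or its fillings. So do the multiplicity results, such as \cite{AGKM,CGG}, and the bound $n+1$ also uses conditions on Conley--Zehnder indices. Theorem~\ref{intro:weinstein} replaces these assumptions by normality.

We do not settle the Weinstein conjecture in general. We also leave open the Seifert conjecture for transversely holomorphic flows without a time form, and for normal flows on $\mathbb S^{4k+3}$, $k\geq1$, with $\int\eta\wedge(d\eta)^{2k+1}=0$.

\subsection{Relation to existing trace formulas}
\quad\par
Localizing a supertrace by a parametrix supported near the diagonal goes back to Atiyah--Bott \cite{AB}. Distributional Lefschetz numbers were introduced by Atiyah \cite{Ati74} for compact groups. For flows they were studied by Guillemin \cite{Gui}, Fried \cite{Fri} and \'Alvarez L\'opez--Kordyukov \cite{ALK}. Our meromorphic functions play the role of logarithmic derivatives of the zeta functions in \cite{Fri}. Their continuation comes from ellipticity, so neither hyperbolicity nor an invariant metric is needed.

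As in Duistermaat--Guillemin \cite{DG}, we compare the singularity at time zero with those at the other periods. The difference is that here the periods contain the whole support of the distribution, and not only its singular support. We compute the singularity at zero by the rescaling used by Bismut \cite{Bis} for Demailly's holomorphic Morse inequalities. The parity argument in Subsection~\ref{sub:parity} follows that of Lusztig--Milnor--Peterson \cite{LMP}.

\subsection{Organization and notation}
\quad\par
Section~\ref{sec:geometry} introduces a family of elliptic complexes associated with a time form. Section~\ref{sec:trace} proves the trace formula. Section~\ref{sec:main} contains the proofs of the main results, and Section~\ref{sec:examples} gives examples.

All data are smooth, and $M$ is closed, connected and oriented. We fix a Riemannian metric on $M$ and use the following notation:
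\begin{itemize}
\item $\varphi_t$: the flow of $\xi$.
\item $\Per$: the set of $t\in\R$ such that $\varphi_t$ has a fixed point. It contains $0$.
\item $[\,\cdot\,,\,\cdot\,]$: the graded commutator.
\item $\Str$ (resp.\ $\str$): the supertrace of an operator (resp.\ of an endomorphism of a fibre).
\item $W^j$: the $L^2$ Sobolev space of order $j$ of sections of the bundle under discussion.
\item $\widehat\mu(s)=\langle\mu,e^{-st}\rangle$: the Laplace transform of a distribution $\mu$ on $\R$.
\end{itemize}

\section{Geometry of transversely holomorphic flows}\label{sec:geometry}

In Subsection~\ref{sub:normal}, we identify normal flows with normal almost contact structures. In Subsection~\ref{sub:complex}, we twist the elliptic complexes of $A$ by a time form and show that they become acyclic.

\subsection{Normal flows}\label{sub:normal}
\quad\par
An almost contact structure consists of a vector field $\xi$, a $1$-form $\eta$ with $\eta(\xi)=1$, and a complex structure on $\ker\eta$. Let $T^{0,1}$ be the $(0,1)$-part of $\ker\eta\otimes\C$. The structure is \emph{normal} if $T^{0,1}\oplus\C(\partial_r+i\xi)$ is an integrable complex structure on $M\times\R$; see \cite[Chapter 6]{Bla}. This means that
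\[
[T^{0,1},T^{0,1}]\subset T^{0,1}\quad\text{and}\quad[\xi,T^{0,1}]\subset T^{0,1}.
\]
These conditions say exactly that $A=T^{0,1}\oplus\C\xi$ is involutive and that $d\eta$ vanishes on $\Lambda^2A$.

For a normal flow, the real form $\iota_\xi d\eta$ vanishes on $A$, and hence vanishes identically. By Nirenberg's theorem \cite{Nir}, there are local coordinates $(t,z)\in\R\times\C^n$ in which
\begin{equation}\label{eq:chart}
\xi=\partial_t,\qquad A=\operatorname{span}(\partial_t,\partial_{\bar z_1},\dots,\partial_{\bar z_n}),\qquad\eta=dt+\beta .
\end{equation}
Here $\beta$ is a real $1$-form in the variables $z$ alone, and $d\beta$ has type $(1,1)$.

\subsection{The twisted complexes}\label{sub:complex}
\quad\par
Until the end of Section~\ref{sec:trace}, $A$ is any transverse holomorphic structure and $\xi$ is a real section of $A$. Let $F^p\subset\Omega^*(M,\C)$ be the $p$-th power of the ideal generated by the annihilator $A^\perp$. This is the Leray--Cartan filtration; see \cite{Gom} and \cite[Section 2]{LYY}. Its graded pieces are
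\[
\E_p=F^p/F^{p+1}=\Gamma(M,\Lambda^pA^\perp\otimes\Lambda^*A^*),
\]
and we grade them by the degree of forms. The exterior derivative induces a derivation $d_A$ of the algebra $\E=\bigoplus_p\E_p$, with $d_A^2=0$. The symbol of $d_A$ at a real covector $\zeta\neq0$ is multiplication by $i\zeta|_A$. Since $A+\overline A=T_\C M$, we have $\zeta|_A\neq0$. Thus each $(\E_p,d_A)$ is an elliptic complex.

Let $\theta\in\Gamma(M,A^*)$ be a time form, so that $d_A\theta=0$ and $\theta(\xi)=1$. Let $\eps$ denote multiplication by $\theta$, and set
\[
d_s=d_A+s\eps,\qquad s\in\C .
\]
The contraction $\iota=\iota_\xi$, the Lie derivative $L$ along $\xi$ and the pullbacks $U_t=\varphi_{-t}^*$ preserve the filtration, and so act on each $\E_p$. We have
\begin{equation}\label{eq:relations}
d_s^2=0,\qquad[d_s,\eps]=0,\qquad[d_s,\iota]=L+s,\qquad\frac d{dt}\bigl(e^{-st}U_t\bigr)=-(L+s)e^{-st}U_t .
\end{equation}
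Since $L\theta=\iota d_A\theta+d_A1=0$, the operator $U_t$ commutes with $d_s$, $\eps$ and $\iota$.

\begin{definition}
A \emph{contraction} of $d_s$ is an operator $G$ of degree $-1$, bounded on $W^0$ and on $W^1$, such that $[d_s,G]=1$ on $W^1$.
\end{definition}

By Hodge theory, a contraction exists if and only if $d_s$ is acyclic.

\begin{lemma}\label{lem:contraction}
There exists $c>0$ such that, for $\pm\operatorname{Re}s>c$, the operator
\[
G_s^\pm=\pm\,\iota\int_{\pm t>0}e^{-st}U_t\,dt
\]
is a contraction of $d_s$.
\end{lemma}
\begin{proof}
The operators $U_t$ form a strongly continuous group on $W^0$ and on $W^1$. Their norms are therefore $O(e^{c|t|})$ for some $c$, and the integrals converge strongly. The identity $[d_s,G_s^\pm]=1$ follows from \eqref{eq:relations}.
\end{proof}

\section{A trace formula for flows with a time form}\label{sec:trace}

We fix $p$ and let all operators act on $\E_p$. Subsection~\ref{sub:regular} defines a regularized supertrace of $\eps G$. Subsection~\ref{sub:poles} determines its poles as a function of $s$, and Subsection~\ref{sub:periods} expresses it in terms of the flow.

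\subsection{Regularized supertraces}\label{sub:regular}
\quad\par
Put $\ell=\dim M+3$. We call an operator \emph{regular} if it is bounded from $W^{-\ell}$ to $W^\ell$. A regular operator is of trace class from $W^{-2}$ to $W^2$. It has a $C^1$ kernel, and its trace is the integral of the pointwise trace over the diagonal. If $B$ is regular and $G$ is bounded on $W^0$ and $W^1$, then cyclicity of the trace gives
\begin{equation}\label{eq:cyclic}
\Str\,[d_s,GB]=0 .
\end{equation}

\begin{definition}
A \emph{parametrix} of $d_s$ is an operator $Q$ of degree $-1$, bounded on every $W^j$, whose \emph{remainder} $R=1-[d_s,Q]$ is regular. It has \emph{radius} at most $r$ if its Schwartz kernel is supported in $\{\dist(x,y)\leq r\}$.
\end{definition}

A remainder commutes with $d_s$, and its kernel is supported wherever that of $Q$ is. For two parametrices $Q,Q'$ with remainders $R,R'$, we have
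\begin{equation}\label{eq:compare}
R-R'=[d_s,P],\qquad P:=RQ'-QR' .
\end{equation}
The operator $P$ is regular. Its radius is at most the sum of the radii of $Q$ and $Q'$.

\begin{lemma}\label{lem:parametrix}
For every $r>0$ there are parametrices $Q_s$ of $d_s$, of radius at most $r$, which depend polynomially on $s$.
\end{lemma}
\begin{proof}
Compose $d_A^*$ with the Green operator of $[d_A,d_A^*]$, and cut off the kernel near the diagonal. We obtain a pseudodifferential operator $S$ of order $-1$ and of radius at most $r/2\ell$, such that $1-[d_A,S]$ is smoothing. The operator $K_s=1-[d_s,S]$ has order $-1$ and commutes with $d_s$. Then $Q_s=S\sum_{j=0}^{2\ell-1}K_s^j$ has remainder $K_s^{2\ell}$, which is regular.
\end{proof}

When $d_s$ is acyclic, we set
\[
\tau_R(s)=\Str(\eps GR),
\]
where $G$ is a contraction and $R$ is a remainder.

\begin{lemma}\label{lem:independent}
The number $\tau_R(s)$ does not depend on $G$. With $P$ as in \eqref{eq:compare},
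\[
\tau_R(s)-\tau_{R'}(s)=\Str(\eps P).
\]
\end{lemma}
\begin{proof}
For contractions $G$ and $G'$, we have
\[
[d_s,\eps G'GR]=\eps(G'-G)R\quad\text{and}\quad[d_s,\eps GP]=\eps G(R-R')-\eps P .
\]
Now apply \eqref{eq:cyclic}.
\end{proof}

Fix a polynomial family of parametrices, with remainders $R_s$, and write $\tau(s)=\tau_{R_s}(s)$. By Lemma~\ref{lem:independent}, another such family changes $\tau$ by a polynomial.

\subsection{Poles and residues}\label{sub:poles}
\quad\par
For $s_0\in\C$, let $C(j,a)$ denote the complex of free modules of rank one in degrees $j-1$ and $j$ whose differential is multiplication by $(s-s_0)^a$. We use this notation over both convergent and formal power series in $s-s_0$.

\begin{proposition}\label{prop:poles}
The complex $(\E_p,d_s)$ is acyclic for $s$ outside a discrete set, and $\tau$ is meromorphic on $\C$. For each $s_0$, the complex $(\E_p[[s-s_0]],d_s)$ is homotopy equivalent to a finite sum $\bigoplus_\nu C(j_\nu,a_\nu)$, and
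\[
\operatorname{Res}_{s_0}\tau=\sum_\nu(-1)^{j_\nu}a_\nu .
\]
\end{proposition}
\begin{proof}
\textbf{Step 1:} We reduce to a finite-dimensional complex.

The operators $\Delta_s=[d_s,d_A^*]$ form a holomorphic family with the same principal symbol as the Laplacian $\Delta_0$. They have compact resolvent and commute with $d_s$ and $d_A^*$. Choose a small closed disc about $0$ which contains no nonzero eigenvalue of $\Delta_{s_0}$. For $s$ near $s_0$, let $\Pi_s$ be the Riesz projector of $\Delta_s$ for this disc, and put
\[
\Gamma_s=d_A^*\Delta_s^{-1}(1-\Pi_s).
\]
Then $\Pi_s$ is smoothing and of finite rank, both families are holomorphic on every Sobolev space, and $[d_s,\Gamma_s]=1-\Pi_s$. Hence $(\E_p,d_s)$ is homotopy equivalent to $(\operatorname{im}\Pi_s,d_s)$. Taking Taylor series gives the same statement over $\C[[s-s_0]]$.

Choose a holomorphic graded trivialization $J_s:V\to\operatorname{im}\Pi_s$, and put $\delta_s=J_s^{-1}d_sJ_s$. Germs of holomorphic functions at $s_0$ form a discrete valuation ring. We may therefore choose $J_s$ so that $\delta_s$ is a direct sum of complexes $C(j_\nu,a_\nu)$ and of free modules with zero differential. If a summand of the second kind occurs, then $d_s$ has cohomology for all $s$ near $s_0$. Otherwise $d_s$ is acyclic on a punctured neighbourhood of $s_0$. Thus the set of points $s_0$ at which such a summand occurs is open and closed. It is empty by Lemma~\ref{lem:contraction}.

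\textbf{Step 2:} We compute the polar part of $\tau$.

The operator $\Gamma_s$ is a parametrix with remainder $\Pi_s$. By Lemma~\ref{lem:independent}, $\tau(s)-\tau_{\Pi_s}(s)$ is holomorphic near $s_0$. For $s\neq s_0$, let $g_s$ be the contraction of $\delta_s$ which equals $(s-s_0)^{-a_\nu}$ on $C(j_\nu,a_\nu)$. Using the contraction $\Gamma_s+J_sg_sJ_s^{-1}\Pi_s$ of $d_s$, we obtain
\[
\tau_{\Pi_s}(s)=\Str_V\bigl(J_s^{-1}\Pi_s\eps J_s\,g_s\bigr).
\]
Differentiating $d_sJ_s=J_s\delta_s$ in $s$ gives
\[
J_s^{-1}\Pi_s\eps J_s=\delta_s'+B_s\delta_s-\delta_sB_s,\qquad B_s:=J_s^{-1}\Pi_sJ_s' .
\]
Consequently,
\[
\tau_{\Pi_s}(s)=\Str_V(\delta_s'g_s)+\Str_VB_s=\sum_\nu\frac{(-1)^{j_\nu}a_\nu}{s-s_0}+\Str_VB_s .
\]
The last term is holomorphic, which completes the proof.
\end{proof}

\subsection{The period distribution}\label{sub:periods}
\quad\par
Write
\[
\Str(\eps\iota U_tR_s)=\sum_js^jk_j(t).
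\]
The sum is finite, and the functions $k_j$ are continuous and $O(e^{c|t|})$. Define distributions on $\R$ by
\[
\mu^\pm=\sum_j\partial_t^j\bigl(1_{\{\pm t>0\}}k_j\bigr),\qquad\mu=\mu^++\mu^-=\sum_j\partial_t^jk_j .
\]

\begin{theorem}\label{thm:trace}
The meromorphic function $\tau$ satisfies
\begin{equation}\label{eq:laplace}
\tau(s)=\pm\,\widehat{\mu^\pm}(s)\qquad\text{for }\pm\operatorname{Re}s>c .
\end{equation}
The distributions $\mu^\pm$ are supported in $\Per$, and their sum $\mu$ does not depend on the polynomial family of parametrices.
\end{theorem}
\begin{proof}
Formula \eqref{eq:laplace} follows by computing $\tau$ with the contractions of Lemma~\ref{lem:contraction}. Another family of parametrices changes $\tau$ by a polynomial $q$. Since the Laplace transform is injective, it changes $\mu^\pm$ by $\pm q(\partial_t)\delta_0$. Hence $\mu$ is unchanged, and so are the restrictions of $\mu^\pm$ to $\R\setminus\{0\}$.

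Let $t_1\notin\Per$. By compactness, there is $r>0$ such that $\dist(\varphi_{-t}x,x)>r$ for all $x\in M$ and all $t$ near $t_1$. The supertrace of $\eps\iota U_tR_s$ involves the kernel of $R_s$ only at the points $(\varphi_{-t}x,x)$. For a family of radius at most $r$, all the $k_j$ therefore vanish near $t_1$. Thus $t_1$ is not in the support of $\mu^\pm$.
\end{proof}

\section{Main results: existence and multiplicity}\label{sec:main}

Subsections~\ref{sub:local}--\ref{sub:count} are devoted to the following theorem. In Subsection~\ref{sub:parity}, we turn to the Kervaire semicharacteristic.

\begin{theorem}\label{thm:weinstein}
Let $(\xi,A,\eta)$ be a normal flow on $M$, where $\dim M=2n+1\geq3$ and $\int_M\eta\wedge(d\eta)^n\neq0$. Suppose that there are only finitely many closed orbits, and let $h\geq0$ be the number of commensurability classes of their periods. Then $h\geq2$. If all closed orbits are nondegenerate, then $h\geq n+1$.
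\end{theorem}

Until the end of its proof, we work under its hypotheses, with $p=0$ and $\theta=\eta|_A$. We choose the metric so that $\xi$ is a unit normal to $\ker\eta$ and so that it is Hermitian on $\ker\eta$. We orient $M$ by $\xi$ and the complex structure.

\subsection{The contribution of a period}\label{sub:local}
\quad\par
Since there are finitely many closed orbits, $\Per$ is closed and discrete. By Theorem~\ref{thm:trace}, there are polynomials $I_T$ such that
\begin{equation}\label{eq:comb}
\mu=\sum_{T\in\Per}I_T(\partial_t)\,\delta_T .
\end{equation}
Fix $T\in\Per$, and choose $b>0$ with $[T-2b,T+2b]\cap\Per=\{T\}$. We take $b$ so small that
\begin{equation}\label{eq:speed}
\dist(\varphi_tx,x)\geq|t|/2\qquad\text{for all }x\in M\text{ and }|t|\leq2b .
\end{equation}
Let $r_T>0$ be the minimum of $\dist(\varphi_{-t}x,x)$ over $x\in M$ and $b\leq|t-T|\leq2b$.

\begin{lemma}\label{lem:local}
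Let $s\in\C$, and let $R$ be the remainder of any parametrix of $d_s$ of radius less than $r_T/2$. Then
\[
I_T(s)=\int_{T-b}^{T+b}e^{-s(t-T)}\Str(\eps\iota U_tR)\,dt .
\]
\end{lemma}
\begin{proof}
First let $R=R_s$ belong to a polynomial family of radius less than $r_T/2$. Take a cut-off function $\chi$ supported in $(T-2b,T+2b)$ and equal to $1$ on $[T-b,T+b]$. The functions $k_j$ vanish for $b\leq|t-T|\leq2b$. Pairing $\mu=\sum_j\partial_t^jk_j$ and \eqref{eq:comb} with $\chi(t)e^{-s(t-T)}$ therefore gives the formula.

Now let $R'$ be another remainder as in the statement, and let $P$ be as in \eqref{eq:compare}. We have
\[
[d_s,\eps\iota U_tP]=\eps\iota U_t(R-R')-\eps(L+s)U_tP .
\]
By \eqref{eq:cyclic} and \eqref{eq:relations},
\[
e^{-st}\Str\bigl(\eps\iota U_t(R-R')\bigr)=-\frac d{dt}\Bigl(e^{-st}\Str(\eps U_tP)\Bigr).
\]
Since $P$ has radius less than $r_T$, the function $\Str(\eps U_tP)$ vanishes at $t=T\pm b$. Hence $R$ and $R'$ give the same integral.
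\end{proof}

\subsection{High-frequency asymptotics}\label{sub:asymptotics}
\quad\par
We estimate the degrees of the polynomials $I_T$ by evaluating them at $s=i\sigma$ with $\sigma\to+\infty$.

\begin{proposition}\label{prop:degrees}
The polynomial $I_0$ has degree exactly $n$. For $T\neq0$, the degree of $I_T$ is at most $n-1$. If all closed orbits are nondegenerate, then $I_T$ is constant for $T\neq0$.
\end{proposition}

We first choose a parametrix adapted to $\sigma$. Let $f$ be an even real Schwartz function with $f(0)=1$, whose Fourier transform is supported in $[-1,1]$. Write $1-f(\lambda)=\lambda^2g(\lambda)$. Then $(1+\lambda^2)g(\lambda)$ is bounded, and the Fourier transform of $g$ is supported in $[-1,1]$ by the Paley--Wiener theorem. Set
\[
D_\sigma=d_{i\sigma}+d_{i\sigma}^*,\qquad Q^\sigma=\sigma^{-1}d_{i\sigma}^*\,g(\sigma^{-1/2}D_\sigma),\qquad R^\sigma=f(\sigma^{-1/2}D_\sigma).
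\]
Then $Q^\sigma$ is a parametrix of $d_{i\sigma}$ with remainder $R^\sigma$. The principal symbol of $D_\sigma$ does not depend on $\sigma$. By finite propagation speed \cite{CGT}, the radius of $Q^\sigma$ is at most $C\sigma^{-1/2}$. Here and below, $C$ denotes a constant independent of $\sigma$.

\begin{lemma}\label{lem:rescale}
For large $\sigma$, the kernel of $R^\sigma$ is bounded by $C\sigma^{n+1/2}$. Moreover, if $b$ satisfies \eqref{eq:speed}, then
\[
\lim_{\sigma\to\infty}\sigma^{-n}\int_{-b}^be^{-i\sigma t}\Str(\eps\iota U_tR^\sigma)\,dt=\frac{(-1)^{n+1}}{(2\pi)^n\,n!}\int_M\eta\wedge(d\eta)^n .
\]
\end{lemma}
\begin{proof}
\textbf{Step 1:} We rescale near a point $x\in M$.

Take coordinates \eqref{eq:chart} centred at $x$, and write $z_j=x_j+iy_j$. We make a complex linear change of $z$, and add to $t$ a real polynomial of degree two in $z,\bar z$. We can then assume that the metric is Euclidean at $x$ and that
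\[
\beta=\beta_x+O(|z|^2),\qquad\beta_x=\tfrac12\sum_ja_j(x_j\,dy_j-y_j\,dx_j).
\]
The numbers $a_j=a_j(x)$ are the eigenvalues of $d\eta$ at $x$. These charts can be chosen with bounds uniform in $x$. In them,
\[
e^{i\sigma t}\,d_{i\sigma}\,e^{-i\sigma t}=dt\wedge\partial_t+\bar\partial+i\sigma\beta^{0,1}\wedge .
\]
Conjugate by $e^{i\sigma t}$ and dilate the coordinates by $\sigma^{1/2}$. Use an orthonormal frame of $\Lambda^*A^*$, and absorb the volume density. Then $\sigma^{-1/2}D_\sigma$ becomes a symmetric first order operator $D_{\sigma,x}$. On compact subsets of $\R\times\C^n$, its coefficients converge with all derivatives, uniformly in $x$, to those of
\[
D_x=d_x+d_x^*,\qquad d_x=dt\wedge\partial_t+\bar\partial+i\beta_x^{0,1}\wedge .
\]

Let $K_{\sigma,x}(y)$ and $K_x(y)$ be the kernels of $f(D_{\sigma,x})$ and $f(D_x)$ at $(y,0)$. By finite propagation speed, they are supported in a fixed ball and depend only on the coefficients in that ball. Outside a larger ball, we interpolate to the constant principal part of $D_x$. This turns both operators into self-adjoint elliptic operators on a fixed torus. There they satisfy uniform elliptic estimates, and $D_{\sigma,x}\to D_x$ in the norm resolvent sense. Hence the operators $f(D_{\sigma,x})$ are uniformly bounded from $W^{-j}$ to $W^j$ for each $j$, and they converge in norm on $W^0$. Interpolation and Sobolev embedding show that $K_{\sigma,x}\to K_x$ uniformly.

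Undoing the dilation multiplies kernels by $\sigma^{n+1/2}$, which proves the first assertion. At the point $(\varphi_{-t}x,x)$, undoing the conjugation gives a factor $e^{i\sigma t}$. This cancels the factor $e^{-i\sigma t}$ in the integral. By \eqref{eq:speed}, only $|t|\leq C\sigma^{-1/2}$ contributes. The limit in the statement therefore equals
\begin{equation}\label{eq:model}
\int_M\int_\R\str\bigl(\eps\iota\,K_x(-t,0)\bigr)\,dt\,d\mathrm{vol}(x).
\end{equation}
Here $\eps\iota$ is evaluated at $x$, where it is the projection onto the forms containing $dt$.

\textbf{Step 2:} We evaluate \eqref{eq:model}.

We have $D_x^2=-\partial_t^2+\Box$, where $\Box$ is the Laplacian of $\bar\partial+i\beta_x^{0,1}\wedge$ on $\C^n$. Integration in $t$ sets the frequency dual to $t$ equal to zero. Since $dt$ is odd, the inner integral in \eqref{eq:model} is $-\str f(\sqrt\Box)(0,0)$.

The operator $\Box$ is a sum of $n$ operators, one for each variable $z_j$. The $j$-th one equals $\frac12(H_j+a_j)$ on functions and $\frac12(H_j-a_j)$ on $(0,1)$-forms. Here $H_j$ is the magnetic Laplacian of the plane with constant field $a_j$. By Mehler's formula, the kernel of $e^{-uH_j}$ on the diagonal is $a_j/(4\pi\sinh ua_j)$, read as $1/(4\pi u)$ if $a_j=0$. Hence
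\[
\str e^{-u\Box}(0,0)=\prod_j\Bigl(-\frac{a_j}{2\pi}\Bigr)\qquad\text{for all }u>0 .
\]
The left side is the Laplace transform of the supertrace of the spectral measure of $\Box$ at $(0,0)$. That signed measure is therefore concentrated at zero, and $\str f(\sqrt\Box)(0,0)=\prod_j(-a_j/2\pi)$. Finally, $\eta\wedge(d\eta)^n=n!\,a_1\cdots a_n\,d\mathrm{vol}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degrees}]
For fixed $T$ and large $\sigma$, Lemma~\ref{lem:local} applies to $R^\sigma$. By Lemma~\ref{lem:rescale}, $\sigma^{-n}I_0(i\sigma)$ has a nonzero limit. Thus $I_0$ has degree $n$.

Let $T\neq0$. Let $V_\sigma$ be the set of $x\in M$ such that $\dist(\varphi_{-t}x,x)\leq C\sigma^{-1/2}$ for some $t\in[T-b,T+b]$. For each $x$, the set of such $t$ has length $O(\sigma^{-1/2})$ by \eqref{eq:speed}. The kernel bound of Lemma~\ref{lem:rescale} gives
\[
|I_T(i\sigma)|\leq C\sigma^n\operatorname{vol}(V_\sigma).
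\]
The compact sets $V_\sigma$ decrease to the fixed point set of $\varphi_T$. This is a finite union of circles, and has volume zero. Hence $I_T(i\sigma)=o(\sigma^n)$, and $I_T$ has degree at most $n-1$.

Suppose that these circles are nondegenerate. On a small transversal to each of them, the return map $\psi$ for times near $T$ satisfies $|\psi(z)-z|\geq|z|/C$. Thus $V_\sigma$ lies within distance $O(\sigma^{-1/2})$ of the circles. They have codimension $2n$, so $\operatorname{vol}(V_\sigma)=O(\sigma^{-n})$. It follows that $I_T(i\sigma)$ is bounded, and $I_T$ is constant.
\end{proof}

\subsection{Counting closed orbits}\label{sub:count}
\quad\par
We now remove the contributions of all nonzero periods by multiplying $\mu$ by a trigonometric polynomial.

\begin{proof}[Proof of Theorem \ref{thm:weinstein}]
Choose $T_1,\dots,T_h>0$ such that every nonzero element of $\Per$ lies in some $T_\nu\Z$. Let $e\geq1$ be an integer such that $I_T$ has degree less than $e$ for all $T\neq0$. Put
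\[
u(t)=\prod_{\nu=1}^h\bigl(1-\exp(-2\pi it/T_\nu)\bigr)^e=\sum_\lambda c_\lambda\exp(-i\lambda t),
\]
where the sum is finite and the frequencies $\lambda$ are real. If $h=0$, then $u=1$.

The function $u$ vanishes to order at least $e$ at each nonzero period. By \eqref{eq:comb}, the distributions $u\mu^\pm$ are supported at $0$, so their Laplace transforms are polynomials. By \eqref{eq:laplace},
\[
\sum_\lambda c_\lambda\,\tau(s+i\lambda)=\pm\,\widehat{u\mu^\pm}(s)\qquad\text{for }\pm\operatorname{Re}s>c .
\]
The left side is a single meromorphic function on $\C$. The two polynomials on the right therefore coincide, which means that $u\mu=u\mu^++u\mu^-=0$. In particular,
\[
u\cdot I_0(\partial_t)\delta_0=0 .
\]
Now $I_0$ has degree exactly $n$, while $u$ vanishes to order exactly $he$ at $0$. Hence $he\geq n+1$.

By Proposition~\ref{prop:degrees}, we may always take $e=n$, which gives $h\geq2$. In the nondegenerate case we may take $e=1$, which gives $h\geq n+1$.
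\end{proof}

\subsection{The Kervaire semicharacteristic}\label{sub:parity}
\quad\par
We return to an arbitrary transverse holomorphic structure, and we use all the complexes $\E_p$ at once.

\begin{theorem}\label{thm:seifert}
Let $\dim M=4k+1$ and $\kappa(M)=1$. Let $A$ be a transverse holomorphic structure on $M$, and let $\xi$ be a real section of $A$ which admits a time form. Then $\xi$ has a closed orbit.
\end{theorem}

We shall apply the following lemma to two spectral sequences.

\begin{lemma}\label{lem:parity}
Let $V=\bigoplus_{j=0}^{4k+1}V^j$ be a finite-dimensional graded vector space with a symmetric bilinear form which pairs $V^j$ perfectly with $V^{4k+1-j}$. Let $\delta$ be a differential of degree one such that, for a fixed sign $\rho=\pm1$,
\begin{equation}\label{eq:adjoint}
\langle\delta x,y\rangle+(-1)^{|x|}\rho\,\langle x,\delta y\rangle=0 .
\end{equation}
Then the induced pairing on $H(V,\delta)$ is perfect. If $\rho=1$, then $\delta$ has even rank.
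\end{lemma}
\begin{proof}
By \eqref{eq:adjoint}, the kernel of $\delta$ is the orthogonal complement of its image. This gives the first assertion. The restrictions of $\delta$ to $V^j$ and to $V^{4k-j}$ are transposes up to sign, so they have equal rank. If $\rho=1$, then $(x,y)\mapsto\langle\delta x,y\rangle$ is an alternating form on $V^{2k}$. Its rank is even, and equals the rank of $\delta$ on $V^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seifert}]
The top-degree part of $\E$ is $\Omega^{4k+1}(M,\C)$. It lies in the last nonzero step of the filtration, on which $d_A$ is the exterior derivative. Thus $\int_Md_Ax=0$ for all $x$ of degree $4k$. The pairing $\langle x,y\rangle=\int_Mxy$ is symmetric, because one of two complementary degrees is even. It identifies the elliptic complex $(\E,d_A)$ with its transpose, up to signs. Hence it is perfect on $H:=H(\E,d_A)$.

\textbf{Step 1:} We show that $\frac12\dim H\equiv\kappa(M)\pmod2$.

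The spectral sequence of the Leray--Cartan filtration is multiplicative. It has first page $H$ and converges to $H^*(M,\C)$. By the Leibniz rule and Stokes' theorem, its differentials satisfy \eqref{eq:adjoint} with $\rho=1$. By Lemma~\ref{lem:parity} and induction, they all have even rank. Therefore $\dim H\equiv\sum_jb_j(M)\pmod4$. Poincar\'e duality gives $\sum_jb_j(M)=2\sum_jb_{2j}(M)$.

\textbf{Step 2:} We compare $\frac12\dim H$ with the residues at $s=0$.

Write $\tau_p$ for the function $\tau$ of the complex $\E_p$. For $a\geq1$, let $N_a$ be the number of summands $C(j,a)$ in Proposition~\ref{prop:poles} at $s_0=0$, counted over all $j$ and $p$. Then
\begin{equation}\label{eq:blocks}
\tfrac12\dim H=\sum_aN_a,\qquad\sum_p\operatorname{Res}_0\tau_p\equiv\sum_aaN_a\pmod2 .
\end{equation}
Consider the Bockstein spectral sequence of $(\E[[s]],d_s)$. Its first page is $H$. A class on its $a$-th page is represented by a series $x$ with $d_sx\in s^a\E[[s]]$, and the differential is $\delta_a[x]=[s^{-a}d_sx]$. By Proposition~\ref{prop:poles}, the rank of $\delta_a$ is $N_a$.

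For homogeneous series $x$ and $y$, the terms containing $\theta$ cancel in the identity
\[
d_A\bigl(x(s)\,y(-s)\bigr)=(d_sx)(s)\,y(-s)+(-1)^{|x|}\,x(s)\,(d_sy)(-s).
\]
Let $x$ and $y$ represent classes on the $a$-th page. Integrate over $M$ and take the coefficient of $s^a$. This shows that $\delta_a$ satisfies \eqref{eq:adjoint} with $\rho=(-1)^a$. By Lemma~\ref{lem:parity} and induction, $N_a$ is even whenever $a$ is even. Together with \eqref{eq:blocks} and Step~1, this gives
\[
\sum_p\operatorname{Res}_0\tau_p\equiv\kappa(M)=1\pmod2 .
\]

\textbf{Step 3:} Suppose that $\xi$ has no closed orbit. Then $\Per=\{0\}$. By Theorem~\ref{thm:trace}, each $\tau_p$ agrees with a polynomial on a half-plane, and hence on $\C$. All its residues vanish, which contradicts Step~2.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that normal Reeb flows can be far from isometric. The second shows that the multiplicity bound is sharp. The third shows that normality alone does not force a closed orbit.

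\subsection{Example I: hyperbolic three-manifolds}\label{sub:anosov}
\quad\par
Let $M$ be the unit tangent bundle of a closed oriented hyperbolic three-manifold. Let $\eta$ be its Liouville form and $\xi$ the generator of the geodesic flow. The oriented geodesics of hyperbolic space are parametrized by their endpoints $(z,w)\in\mathbb P^1\times\mathbb P^1$, with $z\neq w$. In these coordinates, $d\eta$ is a constant multiple of
\[
\operatorname{Re}\frac{dz\wedge dw}{(z-w)^2}.
\]
The complex structure with holomorphic coordinates $(z,\bar w)$ is invariant under $\operatorname{PSL}(2,\C)$, and $d\eta$ has type $(1,1)$ for it; cf.\ \cite{GG}. Thus the geodesic flow is a normal Reeb flow, with Levi form of signature $(1,1)$. It is Anosov, so it preserves no Riemannian metric.

\subsection{Example II: ellipsoids}
\quad\par
Let $\lambda_0,\dots,\lambda_n$ be positive numbers with pairwise irrational ratios. The flow $z_j\mapsto e^{i\lambda_jt}z_j$ on $\mathbb S^{2n+1}$ is the Reeb flow of a Sasakian structure. Its closed orbits are the $n+1$ coordinate circles, and they are nondegenerate. Hence equality can hold in the second assertion of Theorem~\ref{thm:weinstein}.

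\subsection{Example III: normal flows without closed orbits}
\quad\par
Let $M=\mathbb S^3\times\mathbb S^3\times\mathbb S^3$, with the three Hopf vector fields $\xi_j$ and connection forms $\eta_j$. Put $\xi=\xi_1+\sqrt2\,\xi_2$ and $\eta=\eta_1$. Let $A$ be spanned by $\xi$, by $\xi_2+i\xi_3$, and by the horizontal lifts of the $(0,1)$-vectors of $(\mathbb P^1)^3$. The curvatures $d\eta_j$ have type $(1,1)$, so $(\xi,A,\eta)$ is a normal flow. It has no closed orbit, although $M$ is simply connected and has dimension $9$. In agreement with our theorems, $(d\eta)^4=0$ and $b_0(M)+b_6(M)=4$ is even.

\end{document}
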